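\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\renewcommand{\O}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Hardy-Poincar\'e inequalities at non-smooth boundary points:\\ sharp criteria for extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We study extremals for the Hardy-Poincar\'e inequality with singularity at a boundary point of a domain in $\R^N$, $N\ge2$. We determine exactly how flat the boundary must be at that point for the theorems known in the smooth case to hold; they fail for some $C^1$ domains with Dini continuous normal. For star-shaped domains, and so for all convex ones, we give a necessary and sufficient condition for the existence of an extremal at the critical parameter, without any regularity assumption.}

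\section*{Introduction}

Let $\O\subset\R^N$, $N\ge 2$, be a bounded domain with $0\in\partial\O$. For $\lambda\in\R$ we consider
\begin{equation}\label{eq:mu}
\mu_\lambda(\O):=\inf_{u\in H^1_0(\O)\setminus\{0\}}
\frac{\displaystyle\int_\O|\nabla u|^2\,dx-\lambda\int_\O u^2\,dx}{\displaystyle\int_\O|x|^{-2}u^2\,dx},
\end{equation}
and we put
$$
\hat\mu:=\sup_{\lambda\in\R}\mu_\lambda(\O),\qquad \lambda^*:=\inf\{\lambda~|~\mu_\lambda(\O)<\hat\mu\}.
$$

This problem is modelled on the one of Brezis and Marcus \cite{BM}; compact perturbations of cones were treated in \cite{PT}. Fall and Musina \cite{FM} proved that $\hat\mu=N^2/4$ for smooth $\O$. Their main theorem says that, if $\O$ is also locally concave at $0$, then
\begin{equation}\label{eq:A}
\mu_\lambda(\O)\ \text{is attained}\quad\Longleftrightarrow\quad\mu_\lambda(\O)<N^2/4 .
\end{equation}
They asked whether $\lambda^*=-\infty$ can occur. Fall \cite{F} then showed that \eqref{eq:A} holds, and that $\lambda^*$ is finite, for every Lipschitz domain of class $C^2$ at $0$. Barbatis, Filippas and Tertikas \cite{BFT} obtained the Hardy inequality with constant $N^2/4$ and sharp remainders under an exterior ball condition; see also \cite{Cz}. To our knowledge these are the most general results available.

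For all the domains considered below, $\mu_\lambda(\O)$ is attained if $\lambda>\lambda^*$ and is not attained if $\lambda<\lambda^*$. So there are three possibilities, which we call the {\em type} of $\O$:
$$
\tau(\O):=\begin{cases}
0&\text{if $\lambda^*=-\infty$,}\\
1&\text{if $\lambda^*\in\R$ and $\mu_{\lambda^*}(\O)$ is not attained,}\\
2&\text{if $\lambda^*\in\R$ and $\mu_{\lambda^*}(\O)$ is attained.}
\end{cases}
$$
When $\hat\mu=N^2/4$, property \eqref{eq:A} means $\tau(\O)\le1$, and Fall's conclusion is $\tau(\O)=1$. We classify the equation $y''=W(t)y$ near $t=+\infty$ in a parallel way:
$$
\tau(W):=\begin{cases}
0&\text{if it is oscillatory,}\\
2&\text{if it has a positive solution in $L^2(T,\infty)$ for some $T$,}\\
1&\text{otherwise.}
\end{cases}
$$

Let $\omega:[0,1]\to[0,1)$ be continuous and nondecreasing, with $\omega(0)=0$. We call $\O$ {\em $\omega$-flat} if, for some unit vector $\nu$ and some $r\in(0,1)$,
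$$
\{x\in B_r~|~x\cdot\nu>\omega(|x|)|x|\}\ \subset\ \O\cap B_r\ \subset\ \{x\in B_r~|~x\cdot\nu>-\omega(|x|)|x|\}.
$$
Nothing else is required of $\partial\O$. Let $\Lambda(s)$ be the first Dirichlet eigenvalue of the cap $\{\sigma\in\S^{N-1}~|~\sigma\cdot\nu>s\}$. Then
\begin{equation}\label{eq:kappa}
\Lambda(s)=N-1+\kappa_Ns+O(s^2),\qquad \kappa_N:=\frac{2N|\S^{N-2}|}{|\S^{N-1}|},
\end{equation}
so that $\kappa_2=4/\pi$ and $\kappa_3=3$. Our first result gives the optimal form of the theorems in \cite{FM} and \cite{F}.

\begin{Theorem}\label{T:flat}
Every bounded $\omega$-flat domain has $\hat\mu=N^2/4$. Moreover:

$a)$ Property \eqref{eq:A} holds for all bounded $\omega$-flat domains if and only if
$$
y''=\big(\Lambda(\omega(e^{-t}))-N+1\big)\,y
$$
has no nontrivial solution that is square integrable near $+\infty$.

$b)$ One has $\lambda^*>-\infty$ for all bounded $\omega$-flat domains if and only if
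$$
y''+\kappa_N\,\omega(e^{-t})\,y=0
$$
is nonoscillatory. In that case all these domains satisfy \eqref{eq:A} as well.
\end{Theorem}

The condition in $b)$ holds if $\int_0\omega(r)|\log r|\,r^{-1}dr<\infty$, and so covers all $C^{1,\alpha}$ domains. The borderline scale is $\omega(r)=a|\log r|^{-2}$. There the condition in $a)$ reads $a\le 3/(4\kappa_N)$, and the one in $b)$ reads $a\le1/(4\kappa_N)$.

Our second result concerns individual domains. It is stated in terms of the sections
$$
\Sigma_t:=\{\sigma\in\S^{N-1}~|~e^{-t}\sigma\in\O\}.
$$

\begin{Theorem}\label{T:star}
Assume that $sx\in\O$ whenever $x\in\O$ and $0<s\le1$; this holds for every convex $\O$. Put $\Sigma=\bigcup_t\Sigma_t$, and if $N=2$ assume $\Sigma\ne\S^1$. Then $\hat\mu=(N-2)^2/4+\lambda_1(\Sigma)$ and $\lambda^*$ is finite. The infimum $\mu_{\lambda^*}(\O)$ is attained if and only if
$$
y''=\big(\lambda_1(\Sigma_t)-\lambda_1(\Sigma)\big)\,y
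$$
has a nontrivial solution that is square integrable near $+\infty$.
\end{Theorem}

We also prove the following facts (precise statements are in Section \ref{S:flat}).

\begin{description}
\item$i)$ If $\O=\{x_N>a|x'|\,|\log|x'||^{-2}\}$ near $0$, then $\tau(\O)=0$ for $\kappa_Na<-1/4$, $\tau(\O)=1$ for $-1/4\le\kappa_Na\le3/4$, and $\tau(\O)=2$ for $\kappa_Na>3/4$. These graphs are $C^1$ with Dini continuous normal. So in that class $\lambda^*=-\infty$ does occur, and \eqref{eq:A} fails even for convex domains.
\item$ii)$ For a $C^1$ graph $x_N=f(x')$ with $\nabla f=o(1/|\log|x'||)$, the same thresholds apply to the spherical means of $f$. In particular $\tau(\O)=1$ if $f$ is odd.
\item$iii)$ There is a $C^1$ domain with $\tau(\O)=2$ all of whose sections are hemispheres. Its boundary is the graph of an odd $f$ with $\nabla f=O(1/|\log|x'||)$.
\end{description}

By $iii)$, the hypothesis in $ii)$ is sharp, and no criterion that depends only on the eigenvalues of the sections can be valid for all $C^1$ domains. For general domains with a tangent cone we do not obtain an exact criterion. We obtain instead a lower and an upper bound for $\tau(\O)$, in Theorem \ref{T:ex} and Corollary \ref{C:ne}. Theorems \ref{T:flat} and \ref{T:star} follow from these bounds.

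Several ingredients are known. The lower bound rests on Carleman's differential inequality \cite{Ca}. Projecting a supersolution on the first eigenfunction of a subcone is the idea of \cite{FM}, and our weighted estimates are in the style of Agmon \cite{Ag}. The constants $1/4$ and $3/4$ appear, for perturbations of the potential rather than of the domain, in \cite{FM2}; see also \cite{HJL}. Extremals at a critical parameter were produced in \cite{BMS} by means of weights. Spherical means of the boundary graph govern the asymptotics of Kozlov and Maz'ya \cite{KM}, and the mechanism in $iii)$ is that of twisted waveguides \cite{EKK}. The main new point is the upper bound, which needs no boundary regularity.

Section \ref{S:prel} collects facts on ordinary differential equations and transfers \eqref{eq:mu} to a cylinder. Section \ref{S:ex} deals with existence and Section \ref{S:ne} with nonexistence. Theorem \ref{T:star} is proved in Section \ref{S:mon}. Theorem \ref{T:flat} and $i)$--$iii)$ are proved in Section \ref{S:flat}.

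\bigskip
{\small\noindent{\bf Notation}
\begin{description}
\item$\bullet$ $B_r$ is the open ball of radius $r$ centered at $0$, $x=(x',x_N)$, and $|\S^0|=2$.
\item$\bullet$ $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the scalar product and the norm of $L^2(\S^{N-1})$. For a function $v$ on $\R\times\S^{N-1}$ we write $v(t)=v(t,\cdot)$ and $v_t=\partial_tv$.
\item$\bullet$ $\lambda_j(\Sigma)$ is the $j$-th Dirichlet eigenvalue of an open set $\Sigma\subset\S^{N-1}$. First eigenfunctions are nonnegative and of norm one.
\item$\bullet$ Functions in $H^1_0$ are extended by zero.
\end{description}}

\section{Preliminaries}\label{S:prel}

\subsection{Ordinary differential equations}

By a {\em potential} we mean a bounded measurable function $W$ on a half-line with $W(t)\to0$ as $t\to+\infty$. We recall some classical facts \cite[Chapter XI]{H}. The equation $y''=Wy$ is nonoscillatory if and only if $\int (y'^2+Wy^2)\ge0$ on $H^1_0(T,\infty)$ for some $T$. In that case it has a {\em principal} solution $y_1$, unique up to a factor, which is positive near $+\infty$ and satisfies $\int^\infty y_1^{-2}=\infty$. A positive solution in $L^2$ is principal, so $\tau(W)=2$ if and only if $y_1\in L^2$. We put
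$$
G_W(t):=y_1(t)^2\int_T^ty_1^{-2}.
$$
Near $+\infty$, $G_W$ is comparable to $y_1y_2$ for any positive nonprincipal solution $y_2$. If $W\ge0$, then $y_1$ is convex and nonincreasing, and $G_W=O(t)$. If $W\le0$, positive solutions are concave and nondecreasing, and $G_W=O(t^2)$.

\begin{Lemma}\label{L:slow}
If $y>0$ solves $y''=Wy$ on $I=[t-\ell,t+\ell]$, where $\int_I|W|\le1/\ell$, then $|y'(t)|\le4y(t)/\ell$.
\end{Lemma}

\begin{proof}
Put $P=y'/y$ and suppose, up to a reflection, that $P(t)>4/\ell$. The function $q(s)=P(s)-\int_t^sW$ satisfies $q'=-P^2$. On $[t-\ell,t]$ we therefore have $q>4/\ell$, $P\ge\frac34q$ and $(1/q)'\ge9/16$. This gives $1/q(t)\ge9\ell/16$, a contradiction.
\end{proof}

In particular $y'/y\to0$ for every positive solution associated with a potential.

\begin{Lemma}\label{L:ode}
Let $W$, $\tilde W$ and $\delta$ be potentials.

$i)$ Let $y>0$ solve $y''=Wy$ on $[T,\infty)$. If $H\in H^1(T,\infty)\cap W^{2,1}_{\rm loc}$ is positive and $H''\ge WH$, then $H/y$ is nonincreasing.

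$ii)$ Let $\tau(W)\ge1$ and $\beta>0$. For all large $S$ and all small $\eps>0$ there is a positive $y_\eps\in H^1(S,\infty)$ with
$$
y_\eps''=(W+\eps^2)y_\eps,\qquad y_\eps(S)=1,\qquad |y_\eps'|\le\beta y_\eps .
$$
Along a sequence $\eps\to0$, $y_\eps$ converges pointwise to a positive solution of $y''=Wy$.

$iii)$ If $W\le\tilde W$ near $+\infty$, then $\tau(W)\le\tau(\tilde W)$.

$iv)$ If $\tau(W)\ge1$ and $\int^\infty|\delta|G_W<\infty$, then $\tau(W+\delta)=\tau(W)$.
\end{Lemma}

\begin{proof}
$i)$ The function $H'y-Hy'$ is nondecreasing. Suppose it is at least $c>0$ near $+\infty$. Then $y\le CH\in L^2$ and $c/y\le H'-Hy'/y\in L^2$. But $y$ and $1/y$ cannot both be in $L^2$.

$ii)$ Take $T$ such that the form of $W$ is nonnegative on $H^1_0(T,\infty)$. The form of $W+\eps^2$ is then coercive, so there is a solution in $H^1(T,\infty)$ with value $1$ at $T$, and it is positive. Apply Lemma \ref{L:slow} with $\ell=4/\beta$, and normalize at $S$. The Cauchy data at $S$ are bounded and $y_\eps\ge e^{-\beta(t-S)}$, which gives the last assertion.

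$iii)$ Nonoscillation passes from $W$ to $\tilde W$ by the form criterion. If $y\in L^2$ is a positive solution for $W$, then by $i)$ the functions $y_\eps$ associated with $\tilde W$ satisfy $y_\eps\le y/y(S)$. So does their limit.

$iv)$ The equation $z(t)=1+\int_t^\infty\delta(s)y_1(s)^2\big(\int_t^sy_1^{-2}\big)z(s)\,ds$ is solved near $+\infty$ by contraction, and $z\to1$. Then $y_1z$ is a principal solution for $W+\delta$.
\end{proof}

Since $G_W=e^{o(t)}$, part $iv)$ gives
\begin{equation}\label{eq:exp}
\tau(W-\lambda e^{-2t})=\tau(W)\qquad\text{for all }\lambda\in\R.
\end{equation}
For $W=ct^{-2}$ with $c\ge-1/4$ we have $y_1=t^{1/2-\sqrt{c+1/4}}$ and $G_W=O(t\log t)$. For $c<-1/4$ the equation is oscillatory. By $iii)$ and $iv)$,
\begin{equation}\label{eq:euler}
\tau\big(ct^{-2}+O(t^{-4})\big)=\begin{cases}0&\text{if }c<-1/4,\\ 1&\text{if }-1/4\le c\le3/4,\\ 2&\text{if }c>3/4.\end{cases}
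\end{equation}

\subsection{Asymptotically conical domains}

We call a bounded domain $\O$ with $0\in\partial\O$ {\em asymptotically conical} if:
\begin{description}
\item{(C1)} $E:=\lim_{t\to\infty}\lambda_1(\Sigma_t)$ exists and is finite, $\liminf_{t\to\infty}\lambda_2(\Sigma_t)>E$, and $(N-2)^2/4+E>0$;
\item{(C2)} for each $\eps>0$ there is a domain $\Sigma'\subset\S^{N-1}$ with $\lambda_1(\Sigma')<E+\eps$ that is contained in $\Sigma_t$ for all large $t$.
\end{description}
The eigenvalues of a cap depend continuously on its radius. Hence $\omega$-flat domains are asymptotically conical, with $E=N-1$.

The domains of Theorem \ref{T:star} are asymptotically conical too, with $E=\lambda_1(\Sigma)$. Indeed their sections increase to $\Sigma$, so each compact subset of $\Sigma$ lies in $\Sigma_t$ for large $t$, and $\lambda_j(\Sigma_t)\to\lambda_j(\Sigma)$. Moreover $\Sigma$ is connected, being the radial projection of $\O$, so $\lambda_1(\Sigma)$ is simple. If $N=2$, then $\lambda_1(\Sigma)\ge1/4$.

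From now on $\O$ is asymptotically conical. We put
$$
V(t):=\lambda_1(\Sigma_t)-E,\qquad V_\lambda(t):=V(t)-\lambda e^{-2t},\qquad p(t):=E+\lambda e^{-2t}.
$$
The function $V$ is upper semicontinuous, and near $+\infty$ it is a potential. Let
$$
D:=\{(t,\sigma)~|~\sigma\in\Sigma_t\}\subset(t_0,\infty)\times\S^{N-1},\qquad D_T:=D\cap\{t>T\}.
$$
Write $u(x)=|x|^{(2-N)/2}v(-\log|x|,x/|x|)$. For $u\in C_c^\infty(\O)$ we have $\int_\O|x|^{-2}u^2=\int_Dv^2$ and
$$
\int_\O\Big(|\nabla u|^2-\Big(\frac{(N-2)^2}4+E\Big)\frac{u^2}{|x|^2}-\lambda u^2\Big)=\int_D\big(|\nabla v|^2-p\,v^2\big)=:Q_\lambda(v).
$$
With $H(t)=\|v(t)\|$, the Poincar\'e inequality on each section gives
\begin{equation}\label{eq:lower}
Q_\lambda(v)\ge\int\big(H'^2+V_\lambda H^2\big)\,dt .
\end{equation}
By (C1) and \eqref{eq:lower}, $\int_\O|x|^{-2}u^2\le C\|u\|_{H^1}^2$. So $u\mapsto v$ is an isomorphism from $H^1_0(\O)$ onto $H^1_0(D)$, and \eqref{eq:mu} is equivalent to the problem
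$$
m(\lambda):=\inf_{v\in H^1_0(D)\setminus\{0\}}\frac{Q_\lambda(v)}{\int_Dv^2}=\mu_\lambda(\O)-\frac{(N-2)^2}4-E .
$$
Since $D$ is connected, a minimizer can be taken positive if it exists. We shall use freely that $v(t)\in H^1_0(\Sigma_t)$ for a.e.\ $t$, and that $\eta(t)v\in H^1_0(D)$, whenever $v\in H^1_0(D)$ and $\eta\in H^1(\R)$.

Fix $g>0$ such that $\lambda_2(\Sigma_t)-\lambda_1(\Sigma_t)\ge g$ for large $t$. For such $t$ let $\phi_t$ be the first eigenfunction of $\Sigma_t$, and put
$$
b_t(\xi,\psi):=\la\nabla_\sigma\xi,\nabla_\sigma\psi\ra-\lambda_1(\Sigma_t)\la\xi,\psi\ra,\qquad b_t(\xi):=b_t(\xi,\xi).
$$
If $\xi\in H^1_0(\Sigma_t)$ is nonnegative and $\|\xi\|=1$, then $b_t(\xi)\ge g(1-\la\xi,\phi_t\ra^2)\ge\frac g2\|\xi-\phi_t\|^2$. For two such functions we get
\begin{equation}\label{eq:gap}
\|\xi-\psi\|^2\le\frac4g\big(b_t(\xi)+b_t(\psi)\big).
\end{equation}

A {\em profile} is a function $\psi\ge0$ on some $(T,\infty)\times\S^{N-1}$ such that $\|\psi(t)\|\equiv1$ and $\eta\psi\in H^1_0(D)$ for all $\eta\in C^\infty_c(T,\infty)$. Its {\em excess} is
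$$
X_\psi(t):=\|\psi_t(t)\|^2+b_t(\psi(t))\ \ge0 .
$$
Since $\la\psi,\psi_t\ra=0$, for every $y\in H^1$ with compact support in $(T,\infty)$ we have
\begin{equation}\label{eq:upper}
Q_\lambda(y\psi)=\int\big(y'^2+(V_\lambda+X_\psi)y^2\big)\,dt .
\end{equation}

Finally, let $0\le v\in H^1_0(D)$ solve $-\Delta v=(p+m)v$ in $D_T$ for a constant $m$, and assume that $H=\|v(t)\|$ is positive for $t>T$. Then $\xi=v/H$ is a profile. Testing the equation with $\eta(t)\xi$ gives
\begin{equation}\label{eq:carleman}
H''=(V_\lambda-m+X_\xi)H\qquad\text{on }(T,\infty).
\end{equation}

\section{Existence}\label{S:ex}

We begin with the non-critical values of $\lambda$. For smooth domains the next lemma is in \cite[Section 2]{FM}.

\begin{Lemma}\label{L:basic}
One has $\hat\mu=(N-2)^2/4+E$. The infimum $\mu_\lambda(\O)$ is attained for $\lambda>\lambda^*$, and it is not attained for $\lambda<\lambda^*$. If $\lambda^*$ is finite, then $m(\lambda^*)=0$.
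\end{Lemma}

\begin{proof}
Let $\phi'$ be the first eigenfunction of a set $\Sigma'$ as in (C2). Testing with $y(t)\phi'$, where $y$ is spread over a long and distant interval, we get $m(\lambda)\le0$. Given $\eps>0$, we have $V_\lambda\ge-\eps$ everywhere if $-\lambda$ is large. So $\sup m=0$ by \eqref{eq:lower}.

Let $m=m(\lambda)<0$, and let $v_n\rightharpoonup v$ be a minimizing sequence normalized in $L^2(D)$. The form $R(w)=Q_\lambda(w)-m\int w^2$ is nonnegative, and $R(v_n)=R(v)+R(v_n-v)+o(1)$ tends to $0$. Since $V_\lambda\to0$, \eqref{eq:lower} and Rellich's theorem give
$$
R(v_n-v)\ge\frac{|m|}2\int(v_n-v)^2+o(1).
$$
Thus $v_n\to v$ in $L^2(D)$, and $v$ is a minimizer.

For $\lambda<\lambda^*$ we have $Q_\lambda\ge0$, and this persists at $\lambda=\lambda^*$. A minimizer $v$ for some $\lambda<\lambda^*$ would satisfy $Q_{\lambda^*}(v)<Q_\lambda(v)=0$, which is impossible.
\end{proof}

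Assume that $\lambda^*$ is finite. Take $\lambda_n\downarrow\lambda^*$ and positive minimizers $v_n$ for $m(\lambda_n)$ with $\int v_n^2=1$. They are bounded in $H^1_0(D)$. If
\begin{equation}\label{eq:tight}
\lim_{T\to\infty}\ \sup_n\int_{D_T}v_n^2=0,
\end{equation}
then a subsequence converges in $L^2(D)$. Its limit $v\ne0$ satisfies $Q_{\lambda^*}(v)\le0$, so $\tau(\O)=2$.

\begin{Theorem}\label{T:ex}
Every asymptotically conical domain satisfies $\tau(\O)\ge\tau(V)$.
\end{Theorem}

\begin{proof}
Let $\tau(V)\ge1$. Take a positive solution of $y''=Vy$ near $+\infty$, and extend it to a positive function in $W^{2,\infty}_{\rm loc}([t_0,\infty))$. If $-\lambda$ is large, then $V_\lambda\ge y''/y$ on $(t_0,\infty)$. For $v\in C_c^\infty(D)$, \eqref{eq:lower} then gives $Q_\lambda(v)\ge\int y^2((H/y)')^2\ge0$. Hence $\lambda^*>-\infty$.

Let $\tau(V)=2$, and take $v_n$ as above with $\lambda_n\le\lambda^*+1$. By \eqref{eq:exp}, the equation $y''=V_{\lambda^*+1}\,y$ has a positive solution $y\in L^2$ on some $[T,\infty)$. Since $m(\lambda_n)<0$, \eqref{eq:carleman} shows that $H_n=\|v_n(t)\|$ satisfies $H_n''\ge V_{\lambda^*+1}H_n$. The numbers $H_n(T)$ are bounded, so $H_n\le Cy$ on $[T,\infty)$ by Lemma \ref{L:ode}\,$i)$. This proves \eqref{eq:tight}.
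\end{proof}

\section{Nonexistence}\label{S:ne}

The following local theorem imposes no boundary condition on the supersolution. For conical domains and $\psi$ independent of $t$, it is the nonexistence statement of \cite[Theorem 3.1]{FM}.

\begin{Theorem}\label{T:ne}
Let $\O$ be asymptotically conical, and let $\psi$ be a profile with $X_\psi\to0$. Assume that for some $T$ and $\lambda$ there is a positive $u\in H^1(D_T)$ with
$$
-\Delta u\ge(E+\lambda e^{-2t})u\qquad\text{in }\mathcal D'(D_T).
$$
Then $\tau(V+\theta X_\psi)=2$ for every $\theta>1$.
\end{Theorem}

We first record the consequence that will be used later.

\begin{Corollary}\label{C:ne}
Let $\O$ and $\tilde\O$ be asymptotically conical with the same $E$, and assume that $\O\cap B_r\subset\tilde\O$ for some $r>0$. Let $V$ and $\psi$ refer to $\O$, with $X_\psi\to0$. Then
$$
\tau(\tilde\O)\le\tau(V+\theta X_\psi)\qquad\text{for every }\theta>1 .
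$$
Moreover, $\tau(V+X_\psi)=0$ implies $\tau(\tilde\O)=0$.
\end{Corollary}

\begin{proof}
If $\tau(\tilde\O)\ge1$, then \eqref{eq:upper} is nonnegative for $\lambda=\lambda^*(\tilde\O)$ and all $y$ supported near $+\infty$. By \eqref{eq:exp} and Lemma \ref{L:ode}\,$iii)$, $1\le\tau(V+X_\psi)\le\tau(V+\theta X_\psi)$. If $\tau(\tilde\O)=2$, apply Theorem \ref{T:ne} to the restriction to $D_T$ of a positive minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ne}]
By Lemma \ref{L:ode}\,$iii)$ we may assume $\theta\le2$. Put $K=\max\{4/g,\,2\sqrt{8/g}\}$, and fix $\beta>0$ such that
\begin{equation}\label{eq:beta}
K(25\beta^2+5\beta)\le\frac{\theta-1}{\theta+1}.
\end{equation}
Choose $\Sigma'$ as in (C2) with $\lambda_1(\Sigma')-E<\min\{\beta^2,g/8\}$, and let $\phi'$ be its first eigenfunction. Enlarge $T$ so that, for $t>T$, the profile $\psi$ is defined, \eqref{eq:gap} holds, and
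\begin{equation}\label{eq:T}
\Sigma'\subset\Sigma_t,\qquad\lambda_1(\Sigma')-p\le\beta^2,\qquad b_t(\phi')\le g/8,\qquad X_\psi\le g/32 .
\end{equation}
Testing the inequality for $u$ with $\varphi^2/(u+\eps)$, $\varphi\in C_c^\infty(D_T)$, and letting $\eps\to0$, we find
\begin{equation}\label{eq:pos}
Q_\lambda\ge0\qquad\text{on }H^1_0(D_T).
\end{equation}

\noindent{\bf Step 1: a solution with zero boundary values.}
Take $0\le\chi\in C_c^\infty((T,T+1)\times\Sigma')$, $\chi\neq0$. By \eqref{eq:pos}, for $\eps>0$ the equation
$$
-\Delta v_\eps-pv_\eps+(\chi+\eps)v_\eps=\chi u
$$
has a solution $v_\eps\in H^1_0(D_T)$. Testing with $v_\eps^-$ and $(v_\eps-u)^+$ gives $0\le v_\eps\le u$. So $v_\eps$ is bounded in $L^2$, and by the equation also in $H^1_0(D_T)$. A weak limit $v\ge0$ solves $-\Delta v-pv+\chi v=\chi u$. By the strong maximum principle it is positive in $(T,\infty)\times\Sigma'$. In $D_{T+1}$ it solves $-\Delta v=pv$.

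Put $H=\|v(t)\|$ and $a=\la v(t),\phi'\ra$, so that $H\ge a>0$. For every nonnegative $w\in H^1(\S^{N-1})$ we have
$$
\la\nabla_\sigma\phi',\nabla_\sigma w\ra\le\lambda_1(\Sigma')\la\phi',w\ra .
$$
To see this, test the equation of $\phi'$ with $\min\{k\phi',w\}$ and let $k\to\infty$. Testing the equation of $v$ with $\eta(t)\phi'$ and using \eqref{eq:T}, we deduce that $a''\le\beta^2a$ on $(T+1,\infty)$. Thus $P=a'/a$ satisfies $P'\le\beta^2-P^2$. Since $P$ does not blow up, $P\ge-\beta$. The same inequality gives $\limsup P\le\beta$. Hence
\begin{equation}\label{eq:a}
|a'|\le2\beta a\qquad\text{for large }t.
\end{equation}

\noindent{\bf Step 2: a weighted estimate for the excess.}
Put $\xi=v/H$ and $X=X_\xi$. By \eqref{eq:carleman}, $H''=(V_\lambda+X)H$ on $(T+1,\infty)$. Also $H^2X\in L^1$, because $v\in H^1$. We claim that for each $S\ge T+3$ there is a constant $C_S$ such that
\begin{equation}\label{eq:cacc}
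\int_S^\infty\eta^2H^2X\le C_S\,\eta(S)^2+\theta\int_S^\infty\eta^2H^2X_\psi
\end{equation}
for every positive, locally Lipschitz $\eta$ on $[S,\infty)$ with $|\eta'|\le5\beta\eta$.

Let $B(F,\tilde F)$ be the value at $(HF,H\tilde F)$ of the bilinear form of $Q_\lambda$, where $\tilde F$ vanishes for $t$ outside a compact subset of $(T+1,\infty)$. An integration by parts, using the equation for $H$, gives
$$
B(F,\tilde F)=\int H^2\big(\la F_t,\tilde F_t\ra+b_t(F,\tilde F)-X\la F,\tilde F\ra\big)\,dt .
$$
The equation of $v$ says that $B(\xi,\cdot)=0$. Put $\zeta=\xi-\psi$, and let $\eta$ be Lipschitz with compact support in $(T+1,\infty)$. By \eqref{eq:pos},
$$
0\le B(\eta\zeta,\eta\zeta)=B(\psi,\eta^2\psi)-B(\psi,\eta^2\xi)+\int H^2\eta'^2\|\zeta\|^2 .
$$
Since $\la\psi,\psi_t\ra=\la\xi,\xi_t\ra=0$, we have $B(\psi,\eta^2\psi)=\int\eta^2H^2(X_\psi-X)$ and
$$
B(\psi,\eta^2\xi)=B(\psi,\eta^2\xi)-B(\xi,\eta^2\psi)=2\int H^2\eta\eta'\la\psi_t+\xi_t,\zeta\ra .
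$$
Now $\|\psi_t+\xi_t\|^2\le2(X+X_\psi)$, and $\|\zeta\|^2\le\frac4g(X+X_\psi)$ by \eqref{eq:gap}. Therefore
$$
\int\eta^2H^2(X-X_\psi)\le K\int(\eta'^2+|\eta\eta'|)H^2(X+X_\psi).
$$
As $H^2(X+X_\psi)\in L^1$, this extends to bounded Lipschitz $\eta$ vanishing near $T+1$. Given a bounded $\eta$ as in the claim, extend it linearly to zero on $[S-1,S]$; then \eqref{eq:beta} yields \eqref{eq:cacc}. If $\eta$ is unbounded, use $\min\{\eta,n\}$ and monotone convergence.

\medskip
\noindent{\bf Step 3: $H'/H\to0$.}
By \eqref{eq:gap} and \eqref{eq:T},
$$
2(1-a/H)=\|\xi-\phi'\|^2\le\frac{4X}g+\frac12 .
$$
So $H\le2a$ wherever $X\le g/8$. Hence, almost everywhere,
$$
H^2\le4a^2+\frac8gH^2X .
$$
Fix $S$ such that \eqref{eq:a} holds on $[S,\infty)$. For $s>S$ use \eqref{eq:cacc} with the bounded weight $\eta(t)=e^{-3\beta|t-s|}/a(t)$. Since $\theta\le2$ and $X_\psi\le g/32$,
$$
\int_S^\infty\eta^2H^2X\le C_S\,\eta(S)^2+8\int_S^\infty\eta^2a^2X_\psi+\frac12\int_S^\infty\eta^2H^2X .
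$$
Absorbing the last term and using $H\ge a$, we obtain
$$
\int_S^\infty e^{-6\beta|t-s|}X\,dt\le2C_S\,\eta(S)^2+16\int_S^\infty e^{-6\beta|t-s|}X_\psi\,dt .
$$
The right-hand side tends to $0$ as $s\to\infty$. So $\int_{s-\ell}^{s+\ell}|V_\lambda+X|\to0$ for each $\ell$, and Lemma \ref{L:slow} gives $H'/H\to0$.

\medskip
\noindent{\bf Step 4: conclusion.}
The potential $W=V_\lambda+\theta X_\psi$ is nonoscillatory, by \eqref{eq:upper} and \eqref{eq:pos}. Take $S$ large, so that $|H'|\le\beta H$ on $[S,\infty)$, and let $y=y_\eps$ be given by Lemma \ref{L:ode}\,$ii)$. For $R>S$ put
$$
d=\frac{y'}y-\frac{H'}H,\qquad
\rho(t)=H(t)y(t)\Big(\frac1{2\beta H(S)}+\int_S^{\min\{t,R\}}\frac{ds}{Hy}\Big).
$$
Then $\rho(S)=1/(2\beta)$ and $|\rho'-\mathbf 1_{t<R}|\le2\beta\rho$. It follows that $\rho\ge1/(2\beta)$ on $[S,R]$, and then that $|\rho'|\le4\beta\rho$ on $[S,\infty)$. So $\eta=\sqrt\rho/H$ is admissible in \eqref{eq:cacc}. Since $\rho\in L^1$, we get $\rho X\in L^1$ and
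$$
\int_S^\infty\rho\,(X-\theta X_\psi)\le\frac{C_S}{2\beta H(S)^2}.
$$
The equations for $H$ and $y$ give
$$
(\rho d)'=\mathbf 1_{t<R}\,d+\rho\,(\theta X_\psi+\eps^2-X).
$$
We have $|d|\le2\beta$, so $\rho d\in L^1$. Integrating over $(S,\infty)$ we find
$$
\int_S^Rd=-\rho(S)d(S)+\int_S^\infty\rho\,(X-\theta X_\psi-\eps^2)\le1+\frac{C_S}{2\beta H(S)^2}.
$$
Thus $y_\eps(R)\le CH(R)$, with $C$ independent of $R$ and $\eps$. Letting $\eps\to0$ we obtain a positive solution of $y''=Wy$ with $y\le CH\in L^2$. By \eqref{eq:exp}, $\tau(V+\theta X_\psi)=2$.
\end{proof}

\section{Domains with monotone sections}\label{S:mon}

We now show that the bounds of the last two sections coincide when the sections are nested.

\begin{Theorem}\label{T:mon}
Let $\O$ be asymptotically conical, and assume that $t\mapsto\Sigma_t$ is monotone with respect to inclusion for large $t$. Then $\tau(\O)=\tau(V)$. Moreover, $\tau(\tilde\O)\le\tau(V)$ for every $\tilde\O$ as in Corollary \ref{C:ne}.
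\end{Theorem}

Theorem \ref{T:star} is the case of increasing sections. There $V\ge0$, so $\tau(V)\ge1$, and every nontrivial solution has constant sign near $+\infty$.

The proof uses a profile whose excess costs only a translation in $t$.

\begin{Lemma}\label{L:profile}
Put $L=\pi/\sqrt{2g}$. There is a profile $\psi$ such that
$$
V(t)+X_\psi(t)\le\begin{cases}V(t-2L)&\text{if the sections increase,}\\ V(t+2L)&\text{if they decrease.}\end{cases}
$$
\end{Lemma}

\begin{proof}
Let $A'\subset A$ be two sections at large times, with first eigenfunctions $\phi'$ and $\phi$. Write $\phi'=\cos\alpha\,\phi+\sin\alpha\,\chi$, where $\alpha\in[0,\pi/2]$ and $\chi\in H^1_0(A)$ is a unit vector orthogonal to $\phi$. Then
$$
M:=\|\nabla_\sigma\chi\|^2-\lambda_1(A)\ge g,\qquad\lambda_1(A')=\lambda_1(A)+M\sin^2\alpha .
$$
In particular $\sin^2\alpha\le1/2$ if the times are large enough. For $0\le s\le L$ put
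$$
q(s)=\sin\alpha\,\sin\frac{\pi s}{2L},\qquad\Psi(s)=\sqrt{1-q^2}\,\phi+q\chi .
$$
This is a Lipschitz path of unit vectors from $\phi$ to $\phi'$. Each $\Psi(s)$ is a combination of $\phi$ and $\phi'$ with nonnegative coefficients. Since $\|\Psi_s\|^2=q'^2/(1-q^2)\le g\sin^2\alpha\cos^2\frac{\pi s}{2L}$, we have
$$
\|\Psi_s\|^2+\|\nabla_\sigma\Psi\|^2\le\lambda_1(A)+M\sin^2\alpha=\lambda_1(A').
$$

We define $\psi$ on $[kL,(k+1)L]$, for large integers $k$, by such a path, run in the appropriate direction. If the sections increase, it joins $\phi_{(k-1)L}$ to $\phi_{kL}$. If they decrease, it joins $\phi_{(k+1)L}$ to $\phi_{(k+2)L}$. In both cases $\psi$ is a locally finite sum of terms $c_j(t)\phi_{jL}$, with $c_j$ Lipschitz and supported where $\Sigma_{jL}\subset\Sigma_t$. So $\psi$ is a profile, and the bound follows from the monotonicity of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mon}]
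By Theorem \ref{T:ex} it is enough to show that $\tau(\tilde\O)\le\tau(V)$. We use Corollary \ref{C:ne} with the profile of Lemma \ref{L:profile}, for which $X_\psi\to0$.

\medskip
\noindent{\bf Increasing sections.} Here $V\ge0$ is nonincreasing and $X_\psi\le\delta:=V(\cdot-2L)-V$. By Lemma \ref{L:ode} it suffices to prove $\int^\infty\delta\,G_V<\infty$, for then $\tau(V+2X_\psi)\le\tau(V+2\delta)=\tau(V)$.

Let $y_2$ be a solution with $y_2(T)=1$ such that $P=y_2'/y_2$ satisfies $P(T)>\sqrt{V(T)}$. It is positive, convex and increasing, hence nonprincipal. From $P'=V-P^2$ and the monotonicity of $V$ we get
$$
\sqrt{V(t)}\le P(t)\le P(T),\qquad P'\ge-P(T)P .
$$
Hence $P(t)\ge cP(t-2L)\ge c\sqrt{V(t-2L)}$. Since $y_1'\le0$, the Wronskian $y_1y_2'-y_1'y_2$ is at least $y_1y_2P$. So $G_V\le C/P$ near $+\infty$, and
$$
\delta(t)G_V(t)\le C\big(\sqrt{V(t-2L)}-\sqrt{V(t)}\big),
$$
which is integrable.

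\medskip
\noindent{\bf Decreasing sections.} Here $V\le0$ is nondecreasing. If $\tau(V)=0$, then $V+X_\psi\le V(\cdot+2L)$ is oscillatory, and $\tau(\tilde\O)=0$.

If $\tau(V)\ge1$, the form of $V$ is nonnegative on some $H^1_0(T,\infty)$. Testing it with the first Dirichlet eigenfunction of the interval $(T,t)$ gives
\begin{equation}\label{eq:sturm}
|V(t)|\le\pi^2(t-T)^{-2}.
\end{equation}
Since $X_\psi\le|V|$, the choice $\theta=21/20$ gives $V+\theta X_\psi\le|V|/20\le1/(2t^2)$ for large $t$. By \eqref{eq:euler}, $\tau(\tilde\O)\le1$.
\end{proof}

\section{Flat boundary points}\label{S:flat}

We first expand the eigenvalue of a perturbed hemisphere.

\begin{Lemma}\label{L:cap}
Let $\gamma\in C^1(\S^{N-1})$, with $\eps:=\|\gamma\|_{C^1}$ small, and let $\bar\gamma$ be the mean of $\gamma$ on the equator $\{\sigma_N=0\}$. Put $\Sigma=\{\sigma_N>\gamma\}$ and $w=(\sigma_N-\gamma)^+$. Then both $\lambda_1(\Sigma)$ and $\|\nabla_\sigma w\|^2/\|w\|^2$ are equal to $N-1+\kappa_N\bar\gamma+O(\eps^2)$, with constants depending only on $N$.
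\end{Lemma}

\begin{proof}
Let $q(w_1,w_2)=\la\nabla_\sigma w_1,\nabla_\sigma w_2\ra-(N-1)\la w_1,w_2\ra$. Since $q(\sigma_N,\cdot)=0$, we have
$$
q(w,\zeta)=-q(\gamma,\zeta)\qquad\text{for all }\zeta\in H^1_0(\Sigma).
$$
Also $\|w-\sigma_N^+\|_{W^{1,1}}=O(\eps)$. Green's formula on the hemisphere then gives
$$
q(w,w)=-q(\gamma,\sigma_N^+)+O(\eps^2)=|\S^{N-2}|\,\bar\gamma+O(\eps^2).
$$
As $\|w\|^2=|\S^{N-1}|/(2N)+O(\eps)$, the formula for the quotient follows.

Let $\phi$ be the first eigenfunction of $\Sigma$, and put $\zeta=w-\la w,\phi\ra\phi$. The second eigenvalue of a hemisphere is $2N$, so $\lambda_2(\Sigma)\ge N$ for small $\eps$. Therefore
$$
c\|\zeta\|_{H^1}^2\le q(\zeta,\zeta)=q(w,\zeta)=-q(\gamma,\zeta)\le C\eps\|\zeta\|_{H^1}.
$$
It follows that $0\le\|\nabla_\sigma w\|^2-\lambda_1(\Sigma)\|w\|^2\le\|\nabla_\sigma\zeta\|^2\le C\eps^2$.
\end{proof}

Taking $\gamma$ constant we obtain \eqref{eq:kappa}.

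\subsection{Proof of Theorem \ref{T:flat}}

The value of $\hat\mu$ is given by Lemma \ref{L:basic}. Put
$$
\O_\pm=\{x\in B_1~|~x\cdot\nu>\pm\omega(|x|)|x|\},\qquad V_\pm(t)=\Lambda(\pm\omega(e^{-t}))-N+1 .
$$
The domains $\O_\pm$ are $\omega$-flat and have monotone sections, so $\tau(\O_\pm)=\tau(V_\pm)$ by Theorem \ref{T:mon}. Any $\omega$-flat $\O$ has $V\ge V_-$ for large $t$, and it contains $\O_+$ near $0$. Theorems \ref{T:ex} and \ref{T:mon} thus give
\begin{equation}\label{eq:range}
\tau(V_-)\le\tau(\O)\le\tau(V_+),
\end{equation}
and both bounds are achieved. This proves $a)$. It also shows that $\lambda^*>-\infty$ throughout the class if and only if $\tau(V_-)\ge1$.

Put $U(t)=\kappa_N\omega(e^{-t})$, so that $V_\pm=\pm U+O(U^2)$. If either $V_-$ or $-U$ is nonoscillatory, the argument for \eqref{eq:sturm} gives $U=O(t^{-2})$, and hence $V_\pm=\pm U+O(t^{-4})$. For potentials of constant sign $G_W=O(t^2)$. So in this case Lemma \ref{L:ode}\,$iv)$ yields $\tau(V_\pm)=\tau(\pm U)$. This proves the equivalence in $b)$.

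It remains to show that $\tau(-U)\ge1$ implies $\tau(U)\le1$. Let $y$ and $z$ be the principal solutions for $-U$ and $U$. The function $(yz)'/(yz)=y'/y+z'/z$ tends to $0$, and its derivative is $-(y'/y)^2-(z'/z)^2\le0$. So it is nonnegative, and $z\ge c/y$. Since $\int^\infty y^{-2}=\infty$, we conclude that $z\notin L^2$. \qed

\medskip
The remarks that follow Theorem \ref{T:flat} in the Introduction are consequences of Lemma \ref{L:ode}\,$iv)$ with $W=0$ and of \eqref{eq:euler}.

\subsection{Graphs}

Assume that $\O=\{x_N>f(x')\}$ near $0$, where $f\in C^1$, $f(0)=0$ and $\nabla f(0)=0$. Let $h(t)$ be the mean of $f(x')/|x'|$ on the sphere $|x'|=e^{-t}$, and put $\eps(t)=\max_{|x'|\le e^{-t}}|\nabla f|$.

\begin{Theorem}\label{T:graph}
There is a constant $C=C(N)$ such that
$$
\tau(\kappa_Nh-C\eps^2)\le\tau(\O)\le\tau(\kappa_Nh+C\eps^2).
$$
In particular, assume that $\eps(t)=o(1/t)$ and $\kappa_Nt^2h(t)\to c$. Then $\tau(\O)=0$ if $c<-1/4$, $\tau(\O)=1$ if $-1/4<c<3/4$, and $\tau(\O)=2$ if $c>3/4$.
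\end{Theorem}

\begin{proof}
The domain is $\omega$-flat for a suitable $\omega$, so it is asymptotically conical. For large $t$ we have $\Sigma_t=\{\sigma_N>\gamma(t,\sigma)\}$, where $\gamma=e^tf(e^{-t}\sigma')$. The functions $\gamma$, $\nabla_\sigma\gamma$ and $\gamma_t$ are bounded by $2\eps(t)$, and $\bar\gamma=h(t)$. Put $w=(\sigma_N-\gamma)^+$. Then $\psi=w/\|w(t)\|$ is a profile with $\|\psi_t\|=O(\eps)$. Lemma \ref{L:cap} gives $V=\kappa_Nh+O(\eps^2)$ and $X_\psi=O(\eps^2)$. We conclude by Theorem \ref{T:ex}, Corollary \ref{C:ne}, Lemma \ref{L:ode}\,$iii)$ and \eqref{eq:euler}.
\end{proof}

This is statement $ii)$ of the Introduction. For $f=a|x'|\,|\log|x'||^{-2}$ we have $h=at^{-2}$ and $\eps=O(t^{-2})$. So $i)$, including the endpoint cases, follows from \eqref{eq:euler}. The gradient of this $f$ has modulus of continuity $C|\log r|^{-2}$, which satisfies Dini's condition, and $f$ is convex near $0$ if $a>0$.

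\subsection{A twisted half-space}

For $A>0$ put
$$
\alpha(t)=\frac{A\sin t}{t},\qquad\O_A=\{x\in B_{1/2}\setminus\{0\}~|~x_N+\alpha(-\log|x|)\,x_1>0\}.
$$
All the nonempty sections are hemispheres, so $V\equiv0$. The defining function extends to an odd $C^1$ function near $0$, with gradient $e_N+O(1/|\log|x||)$. By the implicit function theorem, $\partial\O_A$ is near $0$ the graph of an odd $C^1$ function $f$. Thus $h\equiv0$ and $\eps(t)=O(1/t)$. The next result is statement $iii)$.

\begin{Proposition}
If $A$ is large enough, then $\tau(\O_A)=2$.
\end{Proposition}

\begin{proof}
The constants in the first part of the proof depend only on $N$. Let $I=[s,s+2\pi]$ with $s\ge A+2\pi$, and let $\Pi_t$ be the orthogonal projection onto $\phi_t^\perp$. The function $\phi_t$ is a multiple of $(\sigma_N+\alpha(t)\sigma_1)^+$. So the sine of the angle between $\phi_t$ and $\phi_{t+\pi}$ is at least $c|\alpha(t)-\alpha(t+\pi)|\ge cA|\sin t|/t$. Consequently, for every $w\in L^2(\S^{N-1})$,
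$$
\|\Pi_tw\|+\|\Pi_{t+\pi}w\|\ge\frac{cA|\sin t|}t\,\|w\|,
\qquad\text{and hence}\qquad
\frac{A^2}{s^2}\|w\|^2\le C\int_I\|\Pi_tw\|^2dt .
$$
Apply this to the mean $w$ of $v\in H^1_0(D)$ over $t\in I$. Since $\int_I\|v-w\|^2\le4\int_I\|v_t\|^2$ and $(N+1)\|\Pi_tv\|^2\le b_t(v)$, we get
$$
\frac{A^2}{s^2}\int_I\|v\|^2\,dt\le C\int_I\big(\|v_t\|^2+b_t(v)\big)\,dt .
$$
Fix $A$ with $A^2\ge6C$, and sum over consecutive intervals. For $\lambda$ in a bounded set and $T$ large we obtain
\begin{equation}\label{eq:twist}
Q_\lambda(v)\ge5\int t^{-2}v^2\qquad\text{for all }v\in H^1_0(D_T).
\end{equation}

By Theorem \ref{T:ex}, $\lambda^*$ is finite. Let $v_n$ be the minimizers introduced in Section \ref{S:ex}. Put $\eta=\chi(t)\min\{t,M\}^2$, where $M>T+1$ and the cut-off $\chi$ vanishes for $t\le T$ and equals $1$ for $t\ge T+1$. Testing the equation of $v_n$ with $\eta^2v_n$, and using $m(\lambda_n)<0$ and \eqref{eq:twist}, we find
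$$
5\int t^{-2}\eta^2v_n^2\le Q_{\lambda_n}(\eta v_n)\le\int\eta'^2v_n^2\le C_T+4\int t^{-2}\eta^2v_n^2 .
$$
Letting $M\to\infty$ gives $\int_{D_{T+1}}t^2v_n^2\le C_T$, and \eqref{eq:tight} follows.
\end{proof}

\end{document}
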